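# Instability and non-uniqueness for the Kolmogorov–Zakharov spectrum of wave turbulence in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isotropic kinetic wave equation of the cubic Schrödinger equation on $\mathbb R^d$. For $d=3$ its Kolmogorov–Zakharov inverse cascade is stable, and forced solutions are conjectured to settle on a steady state with this spectrum at low frequencies. We prove that this picture fails when $d$ is large, although the spectrum remains local and its flux keeps the expected sign. For the linearized equation, every positive growth rate occurs with multiplicity at least $c\log d$. For the nonlinear equation, every datum with a Kolmogorov–Zakharov singularity has a continuum of classical solutions, and no forced steady state with this singularity is stable. Moreover, a time-independent forcing can sustain oscillations forever.

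## 1. The kinetic wave equation and its inverse cascade

### 1.1. The equation and its Kolmogorov–Zakharov solution

Let $d\ge3$. The forced kinetic equation associated with the cubic Schrödinger equation on $\mathbb R^d$ is

$$\partial_tf=\mathcal C(f)+\phi,\tag{1.1}$$

$$\mathcal C(f)(k_1)=c_d\int\big[(f_1+f_2)f_3f_4-(f_3+f_4)f_1f_2\big]\,\delta(k_1+k_2-k_3-k_4)\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\,dk_2\,dk_3\,dk_4 .$$

Here $f_i=f(k_i)$ and $\omega_i=|k_i|^2$. The constant $c_d>0$ only sets the unit of time and is fixed in Section 3. All functions are radial and are regarded as functions of $\omega$. The mass and the energy are

$$\mathcal M(f)=\int_0^\infty f\,\omega^{d/2-1}d\omega,\qquad \mathcal E(f)=\int_0^\infty f\,\omega^{d/2}d\omega .$$

The Kolmogorov–Zakharov (KZ) spectrum of the inverse cascade is

$$\mathfrak f(\omega)=\omega^{-d/2+1/3},$$

which is $\omega^{-7/6}$ when $d=3$. It solves $\mathcal C(\mathfrak f)=0$ and carries a constant mass flux $j_*$ towards the origin. It is local, meaning that each term of $\mathcal C(f)$ converges absolutely when $f/\mathfrak f$ is bounded.

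By a *solution* we mean a continuous function $f(t,\omega)$, $\omega>0$, of class $C^1$ in $t$, with $f/\mathfrak f$ bounded, which satisfies (1.1) at every point. As in [4], mass that reaches the origin is absorbed.

### 1.2. The dual cascade scenario

Collot, Dietert and Germain [4] formulated two conjectures for $d=3$ and a smooth compactly supported forcing.

- The *static scenario* predicts a steady state that behaves like a multiple of $\mathfrak f$ at low frequencies and carries a direct energy cascade at high frequencies.
- The *dynamic scenario* predicts that solutions with arbitrary data converge to such a state.

They constructed forced steady states close to $\mathfrak f$. Wang [14] then proved that, for $d=3$, small perturbations of $\mathfrak f$ have unique global solutions, which converge to these steady states.

The reasoning behind the scenario rests on two conservation laws, locality, and the direction of the fluxes. None of these singles out $d=3$. One may therefore ask whether the stability of the cascade is a structural property of the Schrödinger kinetic equation. We show that it is not.

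### 1.3. Main results

With $f=\mathfrak f(1+u)$, the linearized equation reads $\omega^{1/3}\partial_tu=\mathcal Lu$, where $\mathcal L$ commutes with dilations.

**Theorem 1.1 (Linear instability).** *There exist $d_0$ and $c_0>0$ such that, for each $d\ge d_0$, there is an integer $\kappa\ge c_0\log d$ with the following property. For all small $\delta>0$ and every $\lambda\in\mathbb C\setminus(-\infty,0]$, the solutions of*

$$\lambda\,\omega^{1/3}u=\mathcal Lu,\qquad |u|\lesssim \frac{\omega^{2\delta}}{1+\omega^{1/3}},$$

*form a space of dimension $\kappa$.*

**Theorem 1.2 (Non-uniqueness and nonlinear instability).** *Let $d\ge d_0$. Let $f_0,\phi\ge0$ be continuous, and assume that for some $\beta>0$*

$$|f_0/\mathfrak f-1|+\omega^{d/2}\phi\lesssim\min(\omega^\beta,1).$$

*There exist $\delta,\eta,\alpha_0,T_0>0$ such that, for every $T\in(0,T_0]$, equation (1.1) has pairwise distinct nonnegative solutions $f^\alpha$, $|\alpha|\le\alpha_0$, on $[0,T]$ with datum $f_0$. They satisfy:*

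*(i) Common singularity. We have $|f^\alpha(t)-f_0|\le C_T\min(\omega^\delta,\omega^{-1/4})\,\mathfrak f$.*

*(ii) Instability. We have $\sup_\omega|f^{\alpha_0}(T)-f_0|/\mathfrak f\ge\eta$, where $\eta$ does not depend on $T$.*

*(iii) Common mass and energy. If $f_0$ and $\phi$ are $O(\omega^{-d/2-2})$ at infinity, then for all $\alpha$*

$$\mathcal M(f^\alpha(t))=\mathcal M(f_0)+t\,(\mathcal M(\phi)-j_*),\qquad \mathcal E(f^\alpha(t))=\mathcal E(f_0)+t\,\mathcal E(\phi).$$

**Theorem 1.3 (Persistent oscillations).** *Let $d\ge d_0$. In each of the following settings there is a time-independent forcing $\phi$ for which (1.1) has a positive solution $f$ that is $2\pi$-periodic and non-constant in time, with $f/\mathfrak f\to1$ as $\omega\to0$.*

*(i) Small compactly supported forcing. Given $\varepsilon>0$, one can take $\phi\in C_c^\infty(0,\infty)$ nonzero, with $0\le\omega^{d/2}\phi\le\varepsilon$ and $|f/\mathfrak f-1|\le\varepsilon$.*

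*(ii) No mass flux from infinity. For some $\delta>0$ one can take*

$$\phi\asymp\omega^{-d/2}\min(\omega^{2\delta},\omega^{-6\delta}),\qquad f\asymp\frac{\mathfrak f}{1+\omega^{2\delta}},\qquad\mathcal M(\phi)=j_* .$$

**Remark 1.4 (Steady states).** Theorem 1.2 applies to any nonnegative steady state $F\lesssim\mathfrak f$ with $F=c\,\mathfrak f\,(1+O(\omega^\beta))$ at the origin and $c>0$. Indeed, $c$ can be normalized by rescaling time. Hence, for $d\ge d_0$ and *every* continuous compactly supported $\phi\ge0$, either no steady state has such a tail, or each one that does is unstable. Theorem 1.3(i) shows that the convergence theorem of [14] does not extend to high dimension.

**Remark 1.5 (Mechanism).** Resonance means $(k_3-k_2)\cdot(k_4-k_2)=0$. In high dimension independent vectors are almost orthogonal, which forces $\omega_2\lesssim\sqrt{\omega_3\omega_4/d}$. A typical collision thus merges two waves and duplicates a third one of lower frequency. In the variable $\log\omega$ this creates a delay of length about $\frac12\log d$, which destabilizes the cascade.

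**Remark 1.6 (Limitations).** The proof gives no usable value of $d_0$, and it does not decide the conjectures of [4] for $d=3$. In Theorem 1.3(i) there is a mass flux from infinity, as in the theorems of [4, 14]. In Theorem 1.3(ii) there is none, but the forcing is not compactly supported and injects infinite energy. We do not obtain both features in one example.

### 1.4. Mathematical literature

The linear stability theory of KZ spectra is due to Balk and Zakharov [1]; see also [15]. They related stability to the winding number of a Mellin function, and our linear analysis follows this idea.

For $d=3$, Escobedo, Mischler and Velázquez [8] analysed this function, checking the location of its zeros numerically. In [9] they proved local existence and *uniqueness* of solutions with a KZ singularity for the Uehling–Uhlenbeck equation. Costa, Krstulovic and Nazarenko [5] recomputed the winding number and confirmed stability by simulation. Singular Rayleigh–Jeans equilibria are shown to be unstable in [7]. We know of no earlier isotropic instability result for $\mathfrak f$ without an interacting condensate.

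The unforced equation is derived from the Schrödinger equation for all $d\ge3$ in [6], for regular data. Oscillatory behaviour is known for coagulation equations with suitable kernels [2, 10, 11]. The passage from a scale-invariant instability to non-uniqueness is familiar from the Navier–Stokes equations [12].

## 2. Notations

We write $\omega=e^X$, $f=\mathfrak f\,U$ and $\phi=\omega^{-d/2}\Phi$. We set

$$\Lambda=\frac d2,\qquad L=\frac12\log\Lambda,\qquad(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=(1,1,-1,-1),\qquad |u|_\gamma=\sup_Xe^{-\gamma X}|u(X)| .$$

The *symbol* of convolution with a measure $k$ is $\hat k(\sigma)=\int e^{-\sigma y}k(dy)$. The convolution operator with symbol $Q$ is written $Q(\partial)$.

We let $\mathrm B$ be the Beta function, $\Psi=\Gamma'/\Gamma$, and $G_p(\sigma)=\Gamma(p+\sigma)/\Gamma(p)$.

Constants may depend on $d$ in Sections 4 and 5. In Lemma 3.1 and in Section 6 they do not.

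## 3. Locality and fluxes

### 3.1. The collision measure

For a radial test function $\varphi$, symmetrization shows that $\int\mathcal C(f)\varphi\,\omega^{d/2-1}d\omega$ is a constant multiple of

$$\int\mathsf K(\omega_2,\omega_3,\omega_4)\prod_{i=2}^4\big(\omega_i^{d/2-1}f_i\big)\sum_{j=1}^4\epsilon_j\varphi(\omega_j)\,d\omega_2\,d\omega_3\,d\omega_4,\qquad\omega_1=\omega_3+\omega_4-\omega_2 .$$

Here $\mathsf K$ is the density at $0$ of $(k_3-k_2)\cdot(k_4-k_2)$, where the $k_i$ are independent and uniform on the spheres $|k_i|^2=\omega_i$. It is homogeneous of degree $-1$, symmetric in $\omega_3,\omega_4$, and zero when $\omega_1<0$.

Take $(\omega_2,\omega_3,\omega_4)=(1,r,s)$. The cosine $\tau$ of the angle between $k_2$ and $k_3$ has density proportional to $(1-\tau^2)^{\Lambda-3/2}$. Set

$$q=|k_3-k_2|=(1+r-2\tau\sqrt r)^{1/2},\qquad p=\frac{1-\tau\sqrt r}{q}.$$

Conditioning on $k_2,k_3$ shows that $\mathsf K$ is a multiple of $s^{-1/2}\,\mathbb E\big[q^{-1}(1-p^2/s)_+^{\Lambda-3/2}\big]$. Accordingly, on $\Omega=\{0<r<s,\ r+s>1\}$ we define

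$$d\mu=\frac{\Lambda^{1/6}}{\Gamma(1/6)}\,r^{1/3}s^{-1/6}\;\mathbb E\Big[\frac1q\Big(1-\frac{p^2}{s}\Big)_+^{\Lambda-3/2}\Big]\frac{dr}r\frac{ds}s,\tag{3.1}$$

$$(y_1,y_2,y_3,y_4)=\big(\log(r+s-1),\,0,\,\log r,\,\log s\big).$$

Now $\omega^{d/2-1}f\,d\omega=e^{X/3}U\,dX$. In the $j$-th term we take $\log\omega_j$ as integration variable. For a suitable $c_d$, equation (1.1) becomes

$$e^{X/3}\partial_tU=\mathcal N(U)+\Phi,\qquad\mathcal N(U)(X)=\sum_{j=1}^4\epsilon_j\int\prod_{i=2}^4U(X+y_i-y_j)\,d\mu .\tag{3.2}$$

We work with this form from now on. Constants are zeros of $\mathcal N$, since $\sum\epsilon_j=0$. In particular $\mathcal C(\mathfrak f)=0$.

### 3.2. Local property

**Lemma 3.1.** *Let $M=\max_{i,j}e^{y_i-y_j}$. Then*

$$d\mu\le C\Lambda^{1/6}r^{1/3}(1+r)^{-1/2}s^{-1/6}\,\frac{dr}r\frac{ds}s,\qquad\int M^{1/10}d\mu\le C\Lambda^{1/6}.\tag{3.3}$$

*Proof.* The function $|k|^{-1}$ is superharmonic, so $\mathbb E\,q^{-1}\le\min(1,r^{-1/2})$. This gives the first bound. On $\Omega$ we have $s>1/2$ and $M\le2s\,(1+r^{-1}+(r+s-1)^{-1})$. The second bound follows by integration. ∎

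Write $\mathcal N(U)=\mathcal T(U,U,U)$ with $\mathcal T$ symmetric and trilinear. By (3.3),

$$|\mathcal T(u_1,u_2,u_3)|_{\gamma_1+\gamma_2+\gamma_3}\lesssim\prod_i|u_i|_{\gamma_i}\qquad\text{if }\sum_i|\gamma_i|\le\tfrac1{10}.\tag{3.4}$$

The linearized operator $\mathcal L=3\mathcal T(1,1,\cdot)$ is a convolution. Its symbol is the *Mellin function*

$$W(\sigma)=\int H\,d\mu,\qquad H=(1+r^\sigma+s^\sigma)\big((r+s-1)^{-\sigma}+1-r^{-\sigma}-s^{-\sigma}\big).\tag{3.5}$$

The terms $i=j$ contribute $-\nu$, where $\nu=\mu(\Omega)$. For $i\ne j$, the function $y_i-y_j$ is analytic and non-constant, so its distribution under $\mu$ has a density. Thus

$$\mathcal L=-\nu+\mathcal K*,\qquad e^{|y|/10}\mathcal K\in L^1 .$$

It follows that $W$ is holomorphic for $|\operatorname{Re}\sigma|<1/10$ and tends to $-\nu$ uniformly as $|\operatorname{Im}\sigma|\to\infty$. In particular it has finitely many zeros in $|\operatorname{Re}\sigma|\le1/20$.

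### 3.3. Fluxes

Set $j_*=-\int\sum_j\epsilon_jy_j\,d\mu$. Then $W(0)=0$ and $W'(0)=3j_*$.

**Lemma 3.2.** *Let $U$ be bounded, with $U\to1$ at $-\infty$. If $U$ is integrable at $+\infty$, then $\int_{X_0}^\infty\mathcal N(U)\,dX\to-j_*$ as $X_0\to-\infty$. If $e^XU\in L^1$, then $\int e^X\mathcal N(U)\,dX=0$.*

*Proof.* Let $\Pi(X)=\prod_{i=2}^4U(X+y_i)$. The first integral equals

$$\int\sum_j\epsilon_j\int_{X_0-y_j}^{X_0}\Pi\,dX\,d\mu,$$

and dominated convergence applies. The second equals $\iint e^X\Pi\sum_j\epsilon_je^{y_j}\,dX\,d\mu$. Each of its terms converges absolutely because $e^{y_j}\le2e^{y_4}$, and $\sum_j\epsilon_je^{y_j}=0$. ∎

## 4. Proof of the nonlinear results

Let $d\ge d_0$. We always take $\delta\le1/100$ so small that $W$ has no zero with $0<|\operatorname{Re}\sigma|\le2\delta$. Let $Z$ and $E$ be the spaces of continuous functions with norms

$$\|h\|_Z=|h|_{2\delta},\qquad\|u\|_E=|u|_\delta+|u|_{-1/4}.$$

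The norm of $E$ controls $|u|_\gamma$ for $-1/4\le\gamma\le\delta$. It also controls the moment

$$\mathfrak m(u)=\int e^{X/6}u\,dX .$$

Put $A_\lambda=\lambda e^{X/3}-\mathcal L$. The next proposition is proved in Sections 5 to 7.

**Proposition 4.1.** *We have $j_*>0$. For small $\delta$ there are operators $R_\lambda:Z\to E$, holomorphic in $\lambda\notin(-\infty,0]$, with $R_{\bar\lambda}\bar h=\overline{R_\lambda h}$, such that*

$$A_\lambda R_\lambda h=h,\qquad\mathfrak m(R_\lambda h)=0,$$

$$\|R_\lambda\|\lesssim|\lambda|^{-3\delta}\quad\text{for }|\lambda|\ge1,\ |\arg\lambda|\le\tfrac{3\pi}4 .$$

Thus the equation leaves the moment $\mathfrak m$ free, and we will prescribe it as a function of time. Fix a real $\psi\in C_c^\infty(\mathbb R)$ with $\mathfrak m(\psi)=1$. The nonlinear term is

$$\mathcal Q(u)=\mathcal N(1+u)-\mathcal Lu=3\mathcal T(1,u,u)+\mathcal T(u,u,u).$$

By (3.4),

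$$\|\mathcal Q(u)-\mathcal Q(u')\|_Z\lesssim(1+|u|_0+|u'|_0)(|u|_\delta+|u'|_\delta)\,|u-u'|_\delta .\tag{4.1}$$

### 4.1. Proof of Theorem 1.2

*Linear evolution.* Let $\Gamma$ be the boundary of $\{|\lambda|>1,\ |\arg\lambda|<3\pi/4\}$, oriented upwards, and set

$$\mathcal R(t)=\frac1{2\pi i}\int_\Gamma e^{\lambda t}R_\lambda\,d\lambda .$$

Then $\|\mathcal R(t)\|_{Z\to E}\lesssim t^{3\delta-1}$ for $0<t\le1$. Moreover

$$\int_0^t\mathcal R=\frac1{2\pi i}\int_\Gamma e^{\lambda t}R_\lambda\,\frac{d\lambda}\lambda,$$

because the right side vanishes at $t=0$, as one sees by closing the contour to the right. Multiplying $A_\lambda R_\lambda h=h$ by $e^{\lambda t}/\lambda$ and integrating gives

$$e^{X/3}\mathcal R(t)h=h+\mathcal L\int_0^t\mathcal R(t')h\,dt'.$$

Hence $\mathcal Gh(t)=\int_0^t\mathcal R(t-t')h(t')\,dt'$ defines a bounded map $C([0,1];Z)\to C([0,1];E)$, and $w=\mathcal Gh$ satisfies

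$$e^{X/3}\partial_tw=\mathcal Lw+h,\qquad w(0)=0,\qquad\mathfrak m(w(t))=0 .$$

*Fixed point.* Take $2\delta\le\beta$, and put $U_0=f_0/\mathfrak f$ and $u_0=U_0-1$. The substitution $U(Tt,X+3\log T)$ preserves (3.2), with $\Phi$ translated, and reduces the time interval to $[0,1]$. After it, $|u_0|_0$ is unchanged, while $|u_0|_\delta$, $\|u_0\|_Z$ and $\|\Phi\|_Z$ tend to $0$ with $T$.

We look for $U=U_0+v$ with

$$v=\alpha t\psi+\mathcal G\big[\mathcal Lu_0+\mathcal Q(u_0+v)+\Phi-\alpha e^{X/3}\psi+\alpha t\,\mathcal L\psi\big].$$

Choose a small radius $r_0$ depending on $|u_0|_0$, then $\alpha_0$, then $T_0$. By (4.1), the right side is a contraction on the ball of radius $r_0$ in $C([0,1];E)$, for $|\alpha|\le\alpha_0$ and $T\le T_0$.

The fixed point gives a solution of (3.2) with $v(0)=0$ and $\mathfrak m(v(t))=\alpha t$. These solutions are therefore distinct, and they satisfy (i). For $\alpha=\alpha_0$,

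$$\alpha_0\le\int e^{X/6}\min\big(|v(1)|_0,\ r_0e^{-X/4}\big)\,dX .$$

This bounds $|v(1)|_0$ from below independently of $T$, and proves (ii).

*Positivity.* By (i), $U\ge1/2$ on some half-line $X\le X_*$. For $X>X_*$ the factor $e^{-X/3}$ is bounded. In (3.2), the terms $j=2,3,4$ are bounded multiples of $U(t,X)$. The term $j=1$ is at least $-C|U_-(t)|_0$, where $U_-$ is the negative part. Since $U_0,\Phi\ge0$, Duhamel's formula gives $|U_-(t)|_0\le C\int_0^t|U_-|_0$. Hence $U\ge0$.

*Mass and energy.* Under the assumption of (iii), $U_0$ and $\Phi$ are $O(e^{-2X})$. Since $y_4-y_1\ge-\log2$, for $X>0$ we have

$$\partial_tU(X)\le C\sup_{X'\ge X-\log2}U(X')+\Phi(X).$$

Apply Gronwall's lemma to $\sup_X\min(1+e^{2X},n)\,U(t,X)$ and let $n\to\infty$. This gives $U\lesssim e^{-2X}$ on the whole time interval. Then (iii) follows from Lemma 3.2. ∎

### 4.2. Proof of Theorem 1.3

Let $\mathcal P$ be the space of real functions $v=\sum_{n\ne0}v_ne^{int}$ with $\sum\|v_n\|_E<\infty$. We denote Fourier coefficients in time by $[\,\cdot\,]_n$. Estimates (3.4) and (4.1) remain valid for $\ell^1$ sums of Fourier coefficients.

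Set $\psi_{\pm1}=\psi-R_{\pm i}A_{\pm i}\psi$, and $\psi_n=0$ for other $n$. Then $A_{in}\psi_n=0$ and $\mathfrak m(\psi_{\pm1})=1$. For $u_0$ independent of time, $U=1+u_0+v$ solves (3.2) provided that

$$v_n=\alpha\psi_n+R_{in}[\mathcal Q(u_0+v)]_n\quad(n\ne0),\tag{4.2}$$

$$\mathcal Lu_0+[\mathcal Q(u_0+v)]_0+\Phi=0 .\tag{4.3}$$

The series for $\partial_tv$ converges, because $ine^{X/3}v_n=\mathcal Lv_n+[\mathcal Q(u_0+v)]_n$. Also $\mathfrak m(v(t))=2\alpha\cos t$, so $U$ is non-constant in time if $\alpha\neq0$.

*Proof of (i).* The zero of $W$ at $0$ is simple, since $j_*>0$. Let $\pm i\xi_l$, $\xi_l>0$, be its other zeros on the imaginary axis, if any, and let $n_l$ be their multiplicities. Let $V$ be the real span of the functions $X^k\cos\xi_lX$ and $X^k\sin\xi_lX$ with $k<n_l$.

Suppose that $h$ is continuous, that $|h|_{2\delta}+|h|_{-2\delta}<\infty$, and that $h\perp V$. By Wiener's lemma, the equation $\mathcal Lu=h$ has solutions $u_\pm$ with $|u_\pm|_{\pm2\delta}\lesssim|h|_{\pm2\delta}$. Their difference is the sum of the residues of $e^{\sigma X}\hat h(\sigma)/W(\sigma)$ on the imaginary axis. Since $h\perp V$, this sum is the constant $\hat h(0)/W'(0)$. So $h\mapsto u_+$ is bounded into the space $\mathcal S$ with norm

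$$|u|_{2\delta}+|u(+\infty)|+|u-u(+\infty)|_{-2\delta}.$$

The map $(u_0,v)\mapsto[\mathcal Q(u_0+v)]_0$ is a sum of bounded quadratic and cubic maps from $\mathcal S\times\mathcal P$ to the norm $|\cdot|_{2\delta}+|\cdot|_{-2\delta}$. For the first weight this follows from (3.4). For the second, write $u_0+v=u_0(+\infty)+w$. Since $\mathcal T(1,1,1)=0$, every term of $\mathcal Q$ contains a factor $w$, and (3.4) applies again.

Choose a nonzero $\Phi_0\ge0$ in $C_c^\infty$ with $\Phi_0\perp V$. To obtain one, convolve a bump function with $n_l$ copies of $\mathbf 1_{[0,2\pi/\xi_l]}$ for each $l$. Put

$$\Phi=(\alpha+\pi_V)\,\Phi_0,$$

where $\pi_V\in V$ is determined by the condition $\Phi+[\mathcal Q(u_0+v)]_0\perp V$. This is possible because $\Phi_0\,dX$ defines an inner product on $V$. The function $\pi_V$ depends linearly and boundedly on $[\mathcal Q(u_0+v)]_0$.

With this $\Phi$, solve (4.3) for $u_0$ by the operator $h\mapsto u_+$. For small $\alpha>0$, the system (4.2)–(4.3) is then a contraction on a ball of radius $C\alpha$ in $\mathcal S\times\mathcal P$. At the fixed point, $\pi_V=O(\alpha^2)$ on the support of $\Phi_0$. Hence $\Phi\ge0$, $\Phi\not\equiv0$, and $|U-1|\lesssim\alpha$.

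*Proof of (ii).* Take $U_0=1+u_0=(1+e^{2\delta(X-X_1)})^{-1}$ and set

$$\theta=-(\log U_0)'=2\delta(1-U_0).$$

Then $0<\theta\le2\delta$ and $0\le\theta'\le2\delta\theta$. For $|z_i|\le\log M$, Taylor's formula gives

$$\prod_{i=2}^4U_0(X+z_i)=U_0(X)^3\Big(1-\theta(X)\sum_iz_i+O\big(\delta\,\theta(X)M^{8\delta}\log^2M\big)\Big).$$

By Lemma 3.1,

$$-\mathcal N(U_0)=\theta\,U_0^3\,\big(3j_*+O(\delta)\big).$$

Fix $\delta$ so that the last factor is positive and bounded away from $0$. Then fix $X_1$ so large that $|u_0|_\delta$ is small. With these choices, $-\mathcal N(U_0)\asymp\min(e^{2\delta X},e^{-6\delta X})$.

For $n\ne0$ we may subtract $\mathcal Q(u_0)$ inside the bracket in (4.2). By (4.1), this equation has a solution with $\|v\|_{\mathcal P}\lesssim\alpha$ for small $\alpha>0$. We define $\Phi$ by (4.3), that is,

$$\Phi=-\mathcal N(U_0)-[\mathcal Q(u_0+v)-\mathcal Q(u_0)]_0 .$$

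By (4.1) and (3.4), the last term is $O(\alpha)$ in both $|\cdot|_{2\delta}$ and $|\cdot|_{-6\delta}$. For small $\alpha$ we thus have $\Phi\asymp-\mathcal N(U_0)$ and $|v|\le U_0/2$. Averaging Lemma 3.2 in time gives $\int\Phi\,dX=j_*$. ∎

## 5. The linearized problem around $\omega^{-d/2+1/3}$

Let $-2\pi\kappa$ be the increase of $\arg W$ along the line $\operatorname{Re}\sigma=2\delta$, oriented upwards. The integer $\kappa$ does not depend on the small number $\delta$. For $d=3$, the computation in [5] corresponds to $\kappa=-1$. Sections 6 and 7 prove the following.

**Proposition 5.1.** *For large $d$, we have $j_*>0$ and $\kappa\ge c_0\log d$.*

We use the following theorem of Krein [13]. Let $k\in L^1(\mathbb R)$ and assume that $1-\hat k(i\xi)\ne0$ for all real $\xi$. Then $u\mapsto u-k*u$, restricted to the half-line $(-\infty,0)$, is Fredholm on $L^\infty(-\infty,0)$. Its index is minus the winding number of $\xi\mapsto1-\hat k(i\xi)$.

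Let $Z'$ be the space of measurable $h$ with $|h|_{2\delta}<\infty$. Let $Y$ be the space of $u$ with $(1+e^{X/3})u\in Z'$.

**Lemma 5.2.** *Let $\mathcal L_1=-\nu+\mathcal K_1*$ with $e^{-2\delta y}\mathcal K_1\in L^1$. Assume that its symbol has no zero on $\operatorname{Re}\sigma=2\delta$ and has winding number $-\kappa_1\le0$ there. Then, for $\lambda\notin(-\infty,0]$, the operator $\lambda e^{X/3}-\mathcal L_1:Y\to Z'$ is onto, and its kernel has dimension $\kappa_1$.*

*Proof.* Put $m=\lambda e^{X/3}+\nu$, so that $|m|\asymp1+e^{X/3}$. If $mu=\mathcal K_1*u+h$ with $u,h\in Z'$, then $u\in Y$. It therefore suffices to study $T=I-m^{-1}\mathcal K_1*$ on $Z'$.

Let $\mathbf 1_-$ be the indicator function of $(-\infty,0)$. The function $m^{-1}-\nu^{-1}\mathbf 1_-$ tends to $0$ at $\pm\infty$. By the Arzelà–Ascoli theorem, $T$ differs from $I-\nu^{-1}\mathbf 1_-\mathcal K_1*\mathbf 1_-$ by a compact operator. After conjugation by $e^{2\delta X}$, Krein's theorem shows that $T$ is Fredholm of index $\kappa_1$.

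We now show that $T$ is injective or onto, in analogy with Coburn's lemma [3]. Since $\kappa_1\ge0$, this will complete the proof.

Suppose that $T$ is not onto. It is the adjoint of an operator on $L^1(e^{2\delta X}dX)$, so some $g\neq0$ in this space annihilates its range. Let $u\in\ker T$. Then $u\in Y$, and for $y\in\mathbb R$,

$$(\lambda e^{X/3}-\mathcal L_1)\,u(\cdot+y)=\lambda(1-e^{y/3})\,e^{X/3}u(\cdot+y).$$

Therefore $\int g_1(X)u(X+y)\,dX=0$ for $y\ne0$, where $g_1=e^{X/3}g/m$.

The transforms $\hat u(\sigma)$ and $\hat g_1(-\sigma)$ converge absolutely and are holomorphic for $2\delta-\frac13<\operatorname{Re}\sigma<2\delta$. Their product vanishes. Since $g_1\ne0$, we get $u=0$. ∎

Theorem 1.1 follows from Proposition 5.1 and Lemma 5.2 with $\mathcal L_1=\mathcal L$.

*Proof of Proposition 4.1.* Set

$$Q(\sigma)=\Big(\frac{\sigma+1/6}{\sigma+1}\Big)^\kappa .$$

The operator $Q(\partial)$ is the $\kappa$-th power of convolution with $\delta_0-\frac56e^{-y}\mathbf 1_{y>0}$. It is bounded on $Y$, and

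$$e^{X/3}Q(\partial)=Q(\partial-\tfrac13)\,e^{X/3},\qquad\mathfrak m(Q(\partial)u)=Q(-\tfrac16)\,\mathfrak m(u)=0 .$$

On the line $\operatorname{Re}\sigma=2\delta$, neither $Q(\sigma)$ nor $Q(\sigma-\frac13)$ vanishes. Their winding numbers are $0$ and $-\kappa$ respectively. By Wiener's lemma, $Q(\partial-\frac13)$ is invertible on $Z'$, and the symbol of

$$\mathcal L_1=Q(\partial-\tfrac13)^{-1}\mathcal L\,Q(\partial)$$

has winding number $0$. By Lemma 5.2, $\lambda e^{X/3}-\mathcal L_1:Y\to Z'$ is bijective. We define

$$R_\lambda=Q(\partial)\,(\lambda e^{X/3}-\mathcal L_1)^{-1}\,Q(\partial-\tfrac13)^{-1}.$$

This operator is holomorphic in $\lambda$ and has the stated symmetry, since all kernels are real. It satisfies $A_\lambda R_\lambda=I$ and $\mathfrak m\circ R_\lambda=0$. The function $u=R_\lambda h$ is continuous when $h$ is, because $(\lambda e^{X/3}+\nu)u=\mathcal K*u+h$.

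Translation by $3\log|\lambda|$ conjugates $R_\lambda$ to $R_{\lambda/|\lambda|}$. By compactness of the arc $|\lambda|=1$, $|\arg\lambda|\le3\pi/4$, we obtain

$$|R_\lambda h(X)|\lesssim\frac{e^{2\delta X}}{1+|\lambda|e^{X/3}}\,|h|_{2\delta}.$$

Hence $\|R_\lambda\|_{Z\to E}\lesssim|\lambda|^{-3\delta}+|\lambda|^{-6\delta-3/4}$, which gives the required bound. ∎

## 6. The Mellin function in high dimension

### 6.1. The limiting measure

Let $\gamma$ be a random variable with density $\gamma^{-5/6}e^{-\gamma}/\Gamma(1/6)$. Put $\ell=\sqrt{\Lambda/\gamma}$ and $w(r)=(r/(1+r))^{1/3}$. Define $r_\ell\in(\ell-1,\ell)$ by $r_\ell(1+r_\ell)=\ell^2$, and define a measure $\mu_*$ on $\Omega$ by

$$\int F\,d\mu_*=\mathbb E\Big[\mathbf 1_{\ell>2}\int_0^{r_\ell}F\Big(r,\frac{\ell^2}{1+r}\Big)\,w(r)\,\frac{dr}r\Big].$$

**Lemma 6.1.** *We have $\int M^{2/L}\,d|\mu-\mu_*|\le C\Lambda^{-1/18}$ for large $d$.*

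*Proof.* In the variables $(r,s)$ we have $\gamma=\Lambda/((1+r)s)$. The density of $\mu_*$ is (3.1) with the expectation replaced by $(1+r)^{-1/2}e^{-\gamma}\mathbf 1_{\gamma<\Lambda/4}$. So $\mu_*$ also satisfies (3.3). By (3.3), both measures give mass $O(\Lambda^{1/6-2/9})=O(\Lambda^{-1/18})$ to the set $r>\Lambda^{2/3}$.

Since $q^2\ge(1-\tau^2)\max(1,r)$, the event $|\tau|>\Lambda^{-2/5}$ contributes $O(e^{-\Lambda^{1/5}/2})(1+r)^{-1/2}$ to the expectation in (3.1). This is negligible.

If $r\le\Lambda^{2/3}$ and $|\tau|\le\Lambda^{-2/5}$, then

$$q^2=(1+r)\big(1+O(\Lambda^{-1/15})\big),\qquad\frac{p^2}s=\frac\gamma\Lambda\big(1+O(\Lambda^{-1/15})\big).$$

Treating $\gamma\le\Lambda^{1/2}$ and $\gamma>\Lambda^{1/2}$ separately, we obtain

$$(1-p^2/s)_+^{\Lambda-3/2}=e^{-\gamma}\mathbf 1_{\gamma<\Lambda/4}+O(\Lambda^{-1/15}e^{-\gamma/2}).$$

The resulting error has total mass

$$O\Big(\Lambda^{-1/15}\int_0^{\Lambda^{2/3}}w\,\frac{dr}r\Big)=O(L\Lambda^{-1/15}).$$

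Thus $|\mu-\mu_*|(\Omega)\le C\Lambda^{-1/18}$. Hölder's inequality and (3.3) allow us to insert the weight $M^{2/L}$, because $\Lambda^{1/L}=e^2$. ∎

### 6.2. Asymptotics of $W$

Define

$$\begin{aligned}
a(\sigma)&=\frac{G_{1/6}(-\sigma)}{G_{1/3}(\sigma)}\Big(G_1(\sigma)-\tfrac12G_{1/3}(-\sigma)G_1(2\sigma)\Big),\\
b(\sigma)&=\tfrac12-G_{1/3}(\sigma)G_1(-\sigma)-G_{1/3}(-\sigma)G_1(\sigma)-\frac{\sigma^2}2\sum_{n\ge1}\frac1{n(n+\sigma)},\\
c(\sigma)&=\frac{G_{1/6}(\sigma/2)\,G_1(\sigma/2)^2}{G_1(\sigma)} .
\end{aligned}$$

These functions are holomorphic for $|\operatorname{Re}\sigma|<1/6$. Their values at $0$ are $\frac12$, $-\frac32$ and $1$.

**Lemma 6.2.** *(i) Let $z=e^{L\sigma}$. Uniformly for $|\operatorname{Re}\sigma|\le2/L$ and bounded $\operatorname{Im}\sigma$,*

$$\sigma W(\sigma)=a(\sigma)z^2+b(\sigma)+c(\sigma)z^{-1}+o(1)\qquad(d\to\infty).$$

*(ii) There is $\Xi>1$ such that $\operatorname{Re}W(i\xi)\le-1$ for all $|\xi|\ge\Xi$ and all large $d$.*

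*Proof.* By Lemma 6.1 we may replace $\mu$ by $\mu_*$ in (3.5). We first fix $\ell>2$, so that $s=\ell^2/(1+r)$.

(i) All errors below are $O(\ell^{-1/4})$, and $\mathbb E\,\ell^{-1/4}\to0$. Up to such an error we may replace $r_\ell$ by $\ell$. Write $H=H_1+H_2$ with

$$H_1=r^\sigma-r^{-\sigma}+s^\sigma(1-r^{-\sigma}),$$

$$H_2=\big(s^{-\sigma}+(r/s)^\sigma+1\big)\Big(\Big(1+\frac{r-1}s\Big)^{-\sigma}-1\Big).$$

For bounded $\alpha,\alpha'$ with small real parts, analytic continuation of Euler's integral gives

$$\int_0^\ell w\,r^\alpha(1+r)^{\alpha'}\frac{dr}r=\mathrm B(\tfrac13+\alpha,-\alpha-\alpha')+\frac{\ell^{\alpha+\alpha'}}{\alpha+\alpha'}+O\big(\ell^{\operatorname{Re}(\alpha+\alpha')-1}\big).$$

We apply this to the four terms of $H_1$. The terms in $\ell^\sigma$ cancel, and $H_1$ contributes

$$\ell^{2\sigma}\big[\mathrm B(\tfrac13,\sigma)-\mathrm B(\tfrac13-\sigma,2\sigma)\big]+\mathrm B(\tfrac13+\sigma,-\sigma)-\mathrm B(\tfrac13-\sigma,\sigma)+\frac1{2\sigma}+\frac{\ell^{-\sigma}}\sigma .$$

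The second factor of $H_2$ is $O((1+r)^2/\ell^2)$, so the range $r\le\ell^{1/2}$ is negligible. For $r\ge\ell^{1/2}$ we may replace $w$ by $1$ and $r\pm1$ by $r$. With $v=r^2/\ell^2$, the contribution of $H_2$ is

$$\frac12\int_0^1\big(\ell^{-\sigma}v^{\sigma/2}+v^\sigma+1\big)\big((1+v)^{-\sigma}-1\big)\frac{dv}v=\ell^{-\sigma}\Big(\frac14\mathrm B\Big(\frac\sigma2,\frac\sigma2\Big)-\frac1\sigma\Big)-\frac{\Psi(1+\sigma)-\Psi(1)}2 .$$

For $\operatorname{Re}\sigma>0$, this identity follows from the symmetry $v\mapsto1/v$ and the formula

$$\int_0^\infty\big((1+v)^{-\sigma}-\mathbf 1_{v<1}\big)\frac{dv}v=\Psi(1)-\Psi(\sigma).$$

It extends analytically to the remaining values of $\sigma$.

Add the two contributions and multiply by $\sigma$. Then take expectations, using

$$\mathbb E\,\ell^{2\sigma}=z^2G_{1/6}(-\sigma),\qquad\mathbb E\,\ell^{-\sigma}=z^{-1}G_{1/6}(\sigma/2).$$

The event $\ell\le2$ is exponentially unlikely. This proves (i).

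(ii) Let $\sigma=i\xi$ with $|\xi|\ge1$, and write $\omega_1=r+s-1=s\,(1+(r^2-1)/\ell^2)$. Then $H$ is the sum of $(s/\omega_1)^{i\xi}-1$ and eight terms $\pm e^{i\xi\Theta}$. Each phase $\Theta$ is, up to sign, the logarithm of one of $r$, $s$, $s/r$, $\omega_1$, $r/\omega_1$.

The range $r\le1$ has bounded mass. On $1\le r\le r_\ell$ we have

$$r\,\partial_r\Theta=n+O(r^{-1}+r^2\ell^{-2}),\quad n\in\{\pm1,\pm2\},\qquad w=1+O(r^{-1}).$$

Therefore $w\,dr/r=d\Theta/n$ up to a measure of bounded mass. Each of the eight terms thus contributes $O(1)$, uniformly in $\ell$ and $\xi$.

The remaining term has real part $\cos\xi\theta-1\le0$, where $\theta=\log(1+(r^2-1)/\ell^2)$. We keep only the event $\ell\ge\Lambda^{1/4}$ and the range $2\le r\le\ell/2$. There $w\ge1/2$ and $d\theta/\theta\le3\,dr/r$, and $\theta$ covers $[3\Lambda^{-1/2},1/10]$. Hence

$$\operatorname{Re}W(i\xi)\le C-\frac1{12}\int_{3\Lambda^{-1/2}}^{1/10}(1-\cos\xi\theta)\frac{d\theta}\theta\le C'-\frac1{12}\min(\log|\xi|,L).$$

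This proves (ii). ∎

### 6.3. The winding number

Set $P_\xi(z)=a(i\xi)z^3+b(i\xi)z+c(i\xi)$. In particular $P_0(z)=\frac12(z-1)^2(z+2)$. The next lemma is proved in Section 7.

**Lemma 6.3.** *For every real $\xi\ne0$, the polynomial $P_\xi$ has at most one zero in the closed unit disc, counted with multiplicity. For $\xi$ in some compact interval $I\subset(0,\frac12)$ of positive length, it has none.*

*Proof of Proposition 5.1.* Apply Cauchy's formula on the circle $|\sigma|=1/L$ to Lemma 6.2(i). It gives $W'(0)=(\frac32+o(1))L^2$, so $j_*>0$.

Choose $0<\xi_0<\min(|I|/8,\min I)$ so small that $P_\xi$ has no zero on $|z|=3$ for $|\xi|\le\xi_0$. By Lemma 6.3 and compactness, we can partition $[-\Xi,\Xi]$ into finitely many closed intervals $J_k$, with radii $\varrho_k\in(1,3]$, as follows. For $\xi\in J_k$, the polynomial $P_\xi$ has no zero on $|z|=\varrho_k$ and has $n_k$ zeros inside, where

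- $n_k\le3$ on $[-\xi_0,\xi_0]$;
- $n_k=0$ on $I$;
- $n_k\le1$ elsewhere.

None of these choices depends on $d$, and

$$\sum_k(n_k-1)|J_k|\le4\xi_0-|I|\le-|I|/2 .$$

Consider the upward path that follows $\operatorname{Re}\sigma=L^{-1}\log\varrho_k$ at heights in $J_k$, and $\operatorname{Re}\sigma=2\delta$ at heights outside $[-\Xi,\Xi]$. Join these pieces by horizontal segments. At each junction $\xi'$, fix a ray from the origin that contains no nonzero root of $P_{\xi'}$. Move the junction by at most $2\pi/L$, outwards if $\xi'=\pm\Xi$, so that $z=e^{L\sigma}$ stays on this ray along the horizontal segment.

On the bounded part of the path, $|P_{\operatorname{Im}\sigma}(z)|$ is bounded below independently of $d$. By Lemma 6.2(i),

$$\sigma W(\sigma)=z^{-1}P_{\operatorname{Im}\sigma}(z)\,(1+o(1))$$

there. The function $z^{-n_k}P_\xi(z)$ has a continuous logarithm near $J_k\times\{|z|=\varrho_k\}$. So the $k$-th vertical piece increases $\arg W$ by $(n_k-1)|J_k|L+O(1)$. Each horizontal piece contributes $O(1)$.

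On the two unbounded pieces, $\operatorname{Re}W<0$ if $\delta$ is small enough in terms of $d$. This follows from Lemma 6.2(ii) and the uniform continuity of $W$. The total increase of $\arg W$ along the path is therefore at most $-|I|L/2+O(1)$.

For small $\delta$ the path lies on or to the right of the line $\operatorname{Re}\sigma=2\delta$. By the argument principle, the increase along that line is no larger. Hence $2\pi\kappa\ge|I|L/2-O(1)$. ∎

## 7. Estimates on the limiting polynomial

We prove Lemma 6.3. By complex conjugation we may assume $\xi>0$. Throughout, $\sigma=i\xi$ and $x=\xi^2$. The product formula for $\Gamma$ gives

$$|G_p(\sigma)|^{-2}=\prod_{n\ge0}\Big(1+\frac x{(p+n)^2}\Big),\qquad\arg G_p(\sigma)=\xi\Psi(p)+\varepsilon_p(\xi),$$

$$\varepsilon_p(\xi)=\sum_{n\ge0}\Big(\frac\xi{p+n}-\arctan\frac\xi{p+n}\Big).$$

The function $\varepsilon_p$ is nonnegative, convex in $\xi$ and decreasing in $p$. For $p\ge1$ it is at most $\zeta(3)\xi^3/3$. We use the values

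$$k_0:=\Psi(\tfrac43)-\Psi(1)=0.4451\ldots,\qquad\Psi'(\tfrac43)=1.0955\ldots,\qquad\Psi'(\tfrac76)=1.318\ldots,\qquad\zeta(3)=1.2020\ldots$$

### 7.1. Criteria for the zeros

Each of the following conditions implies that $P(z)=az^3+bz+c$ has at most one zero in the closed unit disc:

- **(A)** $|c|^2>|a|^2+|a||b|$;
- **(B)** $|a|^2<\frac34|c|^2$, $ab\neq0$, and $|\arg(ac^2/b^3)|<2\pi/3$;
- **(C)** $|b|>|a|+|c|$.

For (C) this is Rouché's theorem. For (A) and (B) we use the Schur–Cohn reduction. These conditions are open. After a small dilation of $z$, it therefore suffices to count the zeros in the open disc when none lies on the circle.

Put $\Delta=|c|^2-|a|^2>0$. By Rouché's theorem, $P$ has as many zeros in the disc as

$$\bar cP(z)-az^3\overline{P(1/\bar z)}=\Delta+\bar cb\,z-a\bar b\,z^2 .$$

Suppose that this polynomial has two zeros $z_1,z_2$ in the disc. Their product $\pi_0=-\Delta/(a\bar b)$ has modulus less than $1$, which contradicts (A). Their sum $\Sigma_0=\bar cb/(a\bar b)$ satisfies

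$$|\Sigma_0-\bar\Sigma_0\pi_0|=\big|z_1(1-|z_2|^2)+z_2(1-|z_1|^2)\big|\le1-|\pi_0|^2<1 .$$

The left side equals $\frac{|c|}{|a|}\big|1+|\pi_0|e^{i\theta}\big|$, where $\theta=\arg(ac^2/b^3)$. Under (B) this exceeds $\frac2{\sqrt3}\cdot\frac{\sqrt3}2=1$, a contradiction.

### 7.2. The coefficient $c$

We have

$$(1+9x)|c|^2=\prod_{n\ge1}\frac{1+x/(2n-1)^2}{\big(1+x/(2n)^2\big)\big(1+x/(2n+\frac13)^2\big)} .$$

This product is at most $1+x$. It is at least $(1+x)e^{-0.51x}$, because

$$\sum_{n\ge1}\big[(2n)^{-2}+(2n+\tfrac13)^{-2}-(2n+1)^{-2}\big]<0.51 .$$

The lower bound is concave on $[0,1]$, so

$$|c|^2\ge\frac{1+x/5}{1+9x}\quad(x\le1),\qquad|c|^2\le\frac15\quad(x\ge1).\tag{7.1}$$

### 7.3. The coefficient $b$

Write $G_{4/3}(\sigma)G_1(-\sigma)=me^{i\varphi}$ with $m>0$. Then $\varphi\ge0$ and $k_0\xi-\varepsilon_1(\xi)\le\varphi\le k_0\xi$. Set

$$h=m(\cos\varphi+3\xi\sin\varphi),\qquad S=\frac x2\sum_{n\ge1}\frac1{n^2+x}=\frac{\pi\xi\coth\pi\xi-1}4 .$$

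The definition of $b$ gives

$$\operatorname{Re}b=\frac12+S-\frac{2h}{1+9x},\qquad\operatorname{Im}b=-\frac{\xi^3}2\sum_{n\ge1}\frac1{n(n^2+x)} .$$

In particular,

$$|\operatorname{Im}b|\le\xi S,\qquad|\operatorname{Im}b|\le\frac{\xi^3}2\Big(\frac1{1+x}+0.203\Big).\tag{7.2}$$

We have $h\le m(1+1.336x)$ and

$$m^{-2}\ge(1+1.644x)(1+1.095x)\ge(1+1.336x)^2 .$$

For $\xi\le\frac12$ we also have $m\ge e^{-1.371x}$, $\cos\varphi\ge1-0.1x$ and $\sin\varphi\ge0.34\xi$. These give $h\ge e^{-1.371x}(1+0.92x)$. Therefore

$$h\le1\quad(\xi>0),\qquad h\ge0.87\quad(\xi\le\tfrac12).\tag{7.3}$$

### 7.4. The coefficient $a$

By the duplication formula,

$$a=\frac12\,\frac{1+3\sigma}{1-3\sigma}\,\frac{G_{7/6}(-\sigma)G_1(\sigma)}{G_{4/3}(\sigma)}\,\chi,\qquad\chi=1+\frac{1-\rho}{1-6\sigma},\qquad\rho=4^\sigma G_{1/2}(\sigma)G_{4/3}(-\sigma).$$

Here $|G_{7/6}|\le|G_{4/3}|$, $|G_1|^{-2}=\sinh(\pi\xi)/(\pi\xi)$, and $|\rho|^2\le1/\cosh\pi\xi$. For $\xi\ge1$ these give

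$$|a|\le\tfrac12\cdot0.522\cdot\big(1+2/\sqrt{37}\big)<0.35 .\tag{7.4}$$

Let $\xi\le1$ in the rest of this subsection. Then

$$|G_{4/3}/G_{7/6}|^2\ge\frac{1+36x/49}{1+9x/16}\ge1+\frac x{10}.$$

Expanding $\sinh$, we obtain

$$|a|^2\le\frac{|\chi|^2}{4\,(1+1.74x+0.97x^2+0.27x^3)} .\tag{7.5}$$

*A bound for small $\xi$.* The function $\rho$ is the characteristic function of $\log(4\gamma_{1/2}/\gamma_{4/3})$, where the $\gamma_p$ are independent Gamma variables. This variable has mean $-k_0$ and second moment $k_0^2+\pi^2/2+\Psi'(\frac43)<6.24$. Thus $|\rho-1+k_0\sigma|\le3.12x$. With $y=\sqrt{1+36x}$,

$$|\chi|\le\frac{\sqrt{1+30.9x}+3.12x}y\le1+x\Big(\frac{3.12}y-\frac{2.55}{y^2}\Big)\le1+0.96x .$$

By (7.5),

$$|a|^2\le\tfrac14\,(1+x/5).\tag{7.6}$$

*Comparison with $c$.* We claim that

$$|a|^2<\tfrac34|c|^2\qquad(\xi\le1).\tag{7.7}$$

For $x\le1/5$ this follows from (7.1) and (7.6). For the remaining range, let

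$$\vartheta=\arg\rho=-k_0\xi+\varepsilon_{1/2}(\xi)-\varepsilon_{4/3}(\xi).$$

Since

$$\varepsilon_{1/2}(1)\le2-\arctan2+\tfrac13(7\zeta(3)-8)<1.032,$$

convexity gives $|\vartheta|\le0.59\xi$. Next,

$$|\chi|^2=1+\frac{3+|\rho|\big(|\rho|-4\cos\vartheta+12\xi\sin\vartheta\big)}{1+36x}.$$

The inner bracket is at most $7.08x-2.3$. When this is positive we have $|\rho|\le0.6$. Hence

$$|\chi|^2\le1+\frac{3+3x}{1+36x}.$$

The function $(1+9x)(3+3x)/(1+36x)$ is convex. Checking the endpoints, it is at most $1.14+0.5x$ on $[1/5,1]$. On this interval, therefore,

$$(1+9x)|\chi|^2\le2.14+9.5x<3+5.82x+4.2x^2\le3\,(1+x/5)(1+1.74x+0.97x^2+0.27x^3).$$

The middle inequality holds because $3.68^2<4\cdot0.86\cdot4.2$. Together with (7.1) and (7.5), this proves (7.7).

*The phase.* Let $\frac12\le\xi\le1$. From $|\rho|\le1$ and $|\vartheta|<\pi/3$ we get $|1-\rho|\le1$. Hence $|\arg\chi|\le\arctan\frac1{6\xi}\le\frac13$. Moreover,

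$$\arg(ac^2)=\arg\chi-k_0\xi-\big[\varepsilon_{7/6}(\xi)-2\varepsilon_{7/6}(\tfrac\xi2)\big]-\big[\varepsilon_1(\xi)-4\varepsilon_1(\tfrac\xi2)\big]-\varepsilon_{4/3}(\xi).$$

Each of the last three quantities lies in $[0,\zeta(3)/3]$. For the first, use convexity. For the second, differentiate term by term and use $\frac{y^2}{1+y^2}\ge\frac{y^2/2}{1+y^2/4}$ for $y\le1$. Thus

$$-1.99\le\arg(ac^2)\le0.12\qquad(\tfrac12\le\xi\le1).\tag{7.8}$$

### 7.5. Proof of Lemma 6.3

For $\xi\le1$, estimate (7.7) shows that (A) holds whenever $|b|\le|c|/\sqrt{12}$.

*Case 1: $\xi\le\frac12$ and $\operatorname{Re}b\le0$.* By (7.2) and (7.3),

$$|b|\le\frac2{1+9x}-\frac12-\frac S2\le\frac32,$$

and $S\ge0.4x$. By (7.6) and (7.1),

$$|a|^2+|a||b|\le\frac14+\frac{|b|}2+\frac x8\le\frac1{1+9x}+\frac x{40}<|c|^2 .$$

So (A) holds.

*Case 2: $\xi\le\frac12$ and $\operatorname{Re}b\ge0$.* Here

$$\operatorname{Re}b\le0.679-\frac{1.74}{3.25}<0.144,\qquad|\operatorname{Im}b|\le0.063,\qquad|c|\ge0.568 .$$

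Hence $|b|<0.158<|c|/\sqrt{12}$, and (A) holds.

*Case 3: $\frac12\le\xi\le1$.* By (7.3), $\operatorname{Re}b\ge0.678-2/3.25>0$. If $\operatorname{Re}b\ge\frac43|\operatorname{Im}b|$, then $-0.644\le\arg b\le0$. By (7.8), $|\arg(ac^2/b^3)|\le2.06<2\pi/3$, so (B) holds.

Suppose instead that $\operatorname{Re}b<\frac43|\operatorname{Im}b|$. Then

$$\frac12-\frac2{1+9x}+\frac x2\,\Sigma<0,\qquad\text{where }\ \Sigma=\sum_{n\ge1}\frac{1-4\xi/(3n)}{n^2+x}.$$

The first term of $\Sigma$ is at least $-1/6$. The others are positive, and the next four sum to more than $1/6$. So $\Sigma>0$, which forces $x<1/3$. In that range the first two terms give $\Sigma>0.31$, which forces $x<0.3$. Then (7.2) and (7.1) give

$$|b|\le\tfrac53|\operatorname{Im}b|<0.134<|c|/\sqrt{12},$$

and (A) holds.

*Case 4: $\xi\ge1$.* By (7.3), $\operatorname{Re}b\ge0.5+0.538-0.2>0.83$. By (7.1) and (7.4), $|a|+|c|<0.8$. So (C) holds.

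This proves the first assertion of the lemma. For the second, $\operatorname{Re}b$ is negative at $\xi=0$ and positive at $\xi=\frac12$. At a zero of $\operatorname{Re}b$ in between, (7.7) and the bounds of Case 2 give

$$|c|-|a|>0.568\,\Big(1-\frac{\sqrt3}2\Big)>0.076>|b| .$$

The inequality $|c|>|a|+|b|$ persists on an interval $I$ around this point. For $\xi\in I$, the polynomial $P_\xi$ has no zero in the closed unit disc. ∎

## References

[1] A. M. Balk and V. E. Zakharov, *Stability of weak-turbulence Kolmogorov spectra*, Amer. Math. Soc. Transl. Ser. 2, 182 (1998).

[2] R. C. Ball, C. Connaughton, P. P. Jones, R. Rajesh and O. Zaboronski, *Collective oscillations in driven coagulation*, arXiv:1205.4445.

[3] L. A. Coburn, *Weyl's theorem for nonnormal operators*, Michigan Math. J. 13 (1966).

[4] C. Collot, H. Dietert and P. Germain, *Stability and cascades for the Kolmogorov–Zakharov spectrum of wave turbulence*, Arch. Ration. Mech. Anal. 248 (2024); arXiv:2208.00947.

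[5] G. Costa, G. Krstulovic and S. Nazarenko, *Stability of inverse cascade in NLS wave turbulence*, arXiv:2610.19935.

[6] Y. Deng and Z. Hani, *Full derivation of the wave kinetic equation*, Invent. Math. 233 (2023).

[7] M. Escobedo and A. Menegaki, *Instability of singular equilibria of a wave kinetic equation*, arXiv:2406.05280.

[8] M. Escobedo, S. Mischler and J. J. L. Velázquez, *On the fundamental solution of a linearized Uehling–Uhlenbeck equation*, Arch. Ration. Mech. Anal. 186 (2007).

[9] M. Escobedo, S. Mischler and J. J. L. Velázquez, *Singular solutions for the Uehling–Uhlenbeck equation*, Proc. Roy. Soc. Edinburgh Sect. A 138 (2008).

[10] M. A. Ferreira, J. Lukkarinen, A. Nota and J. J. L. Velázquez, *Nonpower law constant flux solutions for the Smoluchowski coagulation equation*, SIAM J. Math. Anal. 56 (2024).

[11] M. Herrmann, B. Niethammer and J. J. L. Velázquez, *Instabilities and oscillations in coagulation equations with kernels of homogeneity one*, arXiv:1606.09405.

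[12] H. Jia and V. Šverák, *Are the incompressible 3d Navier–Stokes equations locally ill-posed in the natural energy space?*, J. Funct. Anal. 268 (2015).

[13] M. G. Krein, *Integral equations on a half-line with kernel depending upon the difference of the arguments*, Amer. Math. Soc. Transl. Ser. 2, 22 (1962).

[14] J. Wang, *Global stability of the Kolmogorov–Zakharov spectrum for the wave kinetic equation*, arXiv:2610.34359.

[15] V. E. Zakharov, V. S. L'vov and G. Falkovich, *Kolmogorov Spectra of Turbulence I: Wave Turbulence*, Springer, 1992.
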